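\documentclass[11pt]{article}
\usepackage[a4paper,left=20mm,top=20mm,right=20mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\lca}{lca}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Identifying Species Trees, Extinct Lineages and Xenology\\ From Unrooted Gene Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fitch's xenology relation records which genes are separated by horizontal transfer, and in which direction. It is usually estimated by reconciling a gene tree with a species tree under a model of duplication, transfer and loss. The species tree and the rates, however, must themselves be estimated from gene trees. We prove that this is possible in principle, however frequent transfer is. Let each lineage have its own duplication and loss rates, and each ordered pair of lineages its own transfer rate, all varying in time. Under an explicit non-degeneracy condition, the distribution of unrooted gene tree topologies determines the rooted species tree, the order of its speciations, the sampling probabilities, and all rates below the root, up to a change of the time scale. For generic rates it also determines the extinct and unsampled lineages. For families present in the common ancestor, it follows that the conditional law of the Fitch relation given the gene tree is identifiable and can be estimated consistently. Non-degeneracy cannot be dropped: two different species trees can yield the same gene tree distribution.
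\end{abstract}

\noindent\textbf{\textit{Keywords:}} Fitch Xenology; Horizontal Gene Transfer; Duplication--Transfer--Loss Model; Identifiability; Species Tree; Ghost Lineages

\section{Introduction}

A gene family grows by duplication, shrinks by loss, is passed to both daughter species at a speciation, and spreads between species by horizontal transfer. Fitch \cite{Fitch} called two genes \emph{xenologs} if a transfer lies on the history that separates them. Gei{\ss} et al.\ \cite{Geiss} turned this notion into a directed relation. They characterized the possible relations by eight forbidden triangles and proved that each has a unique least-resolved tree; see also \cite{HS}. They left open how the relation can be obtained from data, and suggested comparing each gene with the rest of the genome. Divergence times are now known to reveal a part of the undirected relation \cite{Schaller}.

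In practice, the comparison with the genome is made by probabilistic reconciliation. Gene trees are regarded as samples from a process of duplication, transfer and loss (DTL) that runs inside a species tree \cite{Sjostrand,ODT}. The fitted model is used to locate and orient transfers, and also to root and date the species tree \cite{Davin,ODT}. This procedure risks being circular. A transfer is recognized as a departure from the species tree, while the species tree is inferred from gene trees shaped by transfer. A busy route of transfer between two species might be mistaken for common descent. Moreover, many donors are extinct or unsampled \cite{Dead}, and such \emph{ghost} lineages can reverse conclusions about gene flow \cite{Tricou}. Two questions therefore precede any estimate of xenology. (1) Do gene trees determine the species tree and the directed transfer rates? (2) Do they determine which genes are likely to be xenologs?

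The known results concern more restricted processes. Without transfer, the unrooted species tree is identifiable under constant rates of duplication and loss \cite{Legried}. Most work on transfer treats single-copy genes, where the incoming copy replaces the resident one. There the species tree can be recovered from gene tree topologies if the rate is low enough \cite{DR,RS,Steel}; see \cite{KLW,OS} for recent identifiability results. For multitype pure-birth processes with constant rates, identifiability has been obtained from branch lengths \cite{DAR} or from the types of inner vertices \cite{PR}. For a single type, time-dependent birth and death rates are not identifiable even from dated trees \cite{LP}, unless hidden births are observed \cite{DS}. We are not aware of an identifiability theorem for the dated DTL model with lineage-specific rates.

We answer both questions for this model. Rates may depend on the donor, the recipient and the time, and they may be arbitrarily large. The data are unrooted topologies whose leaves carry only species names. Theorem~\ref{thm:main} states that, for \emph{regular} models, these data determine the rooted and ranked species tree and all rates up to a change of time. The tree includes its ghost lineages, whose number need not be known. Without ghosts, a model is regular whenever duplication in a lineage is more frequent than transfer into it from any single donor, and it is then distinguished from \emph{every} other model without ghosts. With or without ghosts, almost all piecewise constant rates are regular. Theorem~\ref{thm:counter} shows that some such condition is needed. Theorems~\ref{thm:xeno} and~\ref{thm:est} then show that, for ancestral families, the Fitch relation can asymptotically be predicted from gene trees alone as well as by someone who knows the true model.

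The proof studies very long paths in gene trees. Position along such a path turns out to be a clock. Near each position, the subtrees hanging off the path form a hidden Markov chain whose states are the species alive at the corresponding time. This reveals a linear space spanned by the gene tree distributions of these species. The way in which the space moves with time singles out the species themselves. We borrow two standard tools: spine decompositions of branching processes \cite{HR,LPP}, and the reachability and observability argument for weighted automata \cite{Schutz}.

\section{Preliminaries: Species Trees, Gene Trees and Their Distribution}

Time is measured as age, so it increases towards the past. Fix a finite set $\Sigma$ of at least two \emph{sampled species}. A \emph{species tree} is a rooted binary tree $S$ whose vertices have ages that increase strictly towards the root. The root has age $H$. Above it lies one further edge, the \emph{stem}, which ends at an age $\bar H>H$. The leaves are the elements of $\Sigma$, at age $0$, and possibly some unlabeled leaves, called \emph{ghosts}. A ghost of positive age is an extinct species, and a ghost of age $0$ is an unsampled one. We require that each of the two edges below the root leads to a sampled species. Edges of $S$ are called \emph{lineages}.

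\begin{definition}
A \emph{model} $\M$ consists of a species tree and the following data.
\begin{enumerate}
\item \emph{Breakpoints} $0=t_0<\dots<t_h=\bar H$ that include the ages of all vertices. The intervals $[t_i,t_{i+1}]$ are the \emph{epochs}.
\item For each epoch, with set of lineages $E$, continuous functions $\beta_{ef}(t)>0$ and $\mu_e(t)\ge0$, where $e,f\in E$.
\item Sampling probabilities $\rho_a\in(0,1]$ for $a\in\Sigma$.
\item A probability distribution for the \emph{origin}, a point on a lineage, under which the origin is older than $H$ with positive probability.
\end{enumerate}
\end{definition}

Shortening the stem if necessary, we assume that $\bar H$ is the essential supremum of the age of the origin. Breakpoints may be added freely. At a breakpoint $t$ we write $t-$ and $t+$ for the values in the younger and the older epoch, respectively.

A family starts as one gene at the origin, and genes evolve independently towards the present. A gene in lineage $e$ is lost at rate $\mu_e$ and places a new copy in lineage $f$ at rate $\beta_{ef}$. Such a \emph{birth} is a \emph{duplication} if $f=e$ and a \emph{transfer} otherwise. At a speciation, each gene passes one copy to each daughter lineage. Genes that reach a ghost are lost. A gene that reaches $a\in\Sigma$ is sampled with probability $\rho_a$.

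The \emph{gene tree} $T$ is the rooted binary tree that connects the sampled genes. Its leaves are labeled by their species. As in \cite{Geiss}, an edge has label $\lambda=1$ if the line of descent that it represents passes through a transferred copy, and label $\lambda=0$ otherwise. The \emph{Fitch relation} $\X$ consists of the pairs $(x,x')$ for which the path from $\lca(x,x')$ to $x'$ contains an edge with label $1$.

We observe only the \emph{unrooted topology} $U$, which is obtained from $T$ by forgetting $\lambda$ and suppressing the root. We write $P_\M$ for the law of $U$, conditioned on at least one gene being sampled.

A \emph{time change} is an increasing bijection $\theta$ of the ages with a positive continuous derivative on each epoch. It moves age $t$ to $\theta(t)$ and divides all rates by $\theta'(t)$. Clearly it does not affect the law of $(T,\lambda)$.

\begin{definition}
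Two models are \emph{equivalent} if, after a time change, they have the same species tree below the root (including ghosts and ages), the same sampling probabilities, and the same rates at all ages below $H$.
\end{definition}

Let $\T$ be the set of isomorphism classes of rooted binary trees with leaves labeled by elements of $\Sigma$. We regard functions $\T\to\R$ as formal series, and identify $a\in\Sigma$ with a one-leaf tree. Joining two trees under a new root extends to a bilinear product of series. It is commutative but not associative.

Let $v_e(t)(\tau)$ be the probability that a gene in lineage $e$ at age $t$ has descendants with gene tree $\tau$. The series $v_e(t)$ has total mass $p_e(t)$, and $q_e=1-p_e$ is the probability of leaving no sampled descendant. Since all transfer rates are positive, $p_e(t)>0$ except when $e$ ends in a ghost of age $t$. Conditioning on the first event gives, within an epoch,
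\begin{equation}\label{eq:ode}
 v_e'=(Lv)_e+v_e\cdot(\beta v)_e,\qquad
 (Lv)_e:=-\bigl(\mu_e+(\beta p)_e\bigr)v_e+q_e(\beta v)_e ,
\end{equation}
and
\begin{equation}\label{eq:p}
 p_e'=-\mu_ep_e+q_e(\beta p)_e .
\end{equation}
At the younger end of a lineage $g$ we have
\begin{equation}\label{eq:bd}
 v_g=\rho_a\,a,\qquad v_g=0,\qquad\text{or}\qquad v_g=q_fv_e+q_ev_f+v_ev_f,
\end{equation}
according as $g$ ends in $a\in\Sigma$, in a ghost, or in a speciation with daughters $e,f$. The equations hold coefficientwise and are triangular with respect to the number of leaves. We put
\[
 W(t):=\spn\{v_e(t):e\in E\}.
\]
Throughout, $|\cdot|$ is the $\ell^1$-norm of a vector, $\one$ is the all-ones vector, and $\mathbf e_f$ is a unit vector.

\section{Regular Models}

A positive matrix $\beta$ defines a commutative product on $\R^E$ by
\[
 (y\circ z)_e:=y_e(\beta z)_e+z_e(\beta y)_e .
\]
We write $A(z)$ for the matrix of $y\mapsto y\circ z$. A subspace $N$ is a \emph{subalgebra} if $N\circ N\subseteq N$, and an \emph{ideal} if $\R^E\circ N\subseteq N$. Coordinate subspaces are subalgebras, and so are intersections of subalgebras.

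\begin{definition}
The matrix $\beta$ is \emph{non-resonant} if
\begin{enumerate}
\item[(i)] $\beta_{ef}\ne\beta_{ff}$ for all $e\ne f$, and
\item[(ii)] there is no set $C\subseteq E$ with $|C|\ge2$, together with numbers $\gamma_f$, such that $\beta_{ef}=\gamma_f$ for all distinct $e,f\in C$ and $\sum_{f\in C}\gamma_f/(\gamma_f-\beta_{ff})=2$.
\end{enumerate}
It is \emph{rigid} if every subalgebra of dimension at least $2$ is a coordinate subspace.
\end{definition}

\begin{definition}\label{def:reg}
A model without ghosts is \emph{regular} if $\beta(t)$ is non-resonant at all points of all epochs. For a model with ghosts we require in addition that all $\beta(t)$ are rigid, and that the $2\times|\Sigma|$ matrix $\bigl(v_e(H-)(a)\bigr)_{e,a}$ has rank $2$.
\end{definition}

The last matrix lists, for the two lineages below the root, the probabilities of leaving exactly one sampled gene, in species $a$. The next two lemmas explain the role of (i) and (ii).

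\begin{lemma}\label{lem:simple}
If $\beta$ is non-resonant, then the only ideals are $0$ and $\R^E$.
\end{lemma}
\begin{proof}
Let $y\neq0$ be an element of an ideal with minimal support $C$. If $C=\{f\}$, then the ideal contains $\mathbf e_f$. It also contains $\mathbf e_g\circ\mathbf e_f=\beta_{gf}\mathbf e_g+\beta_{fg}\mathbf e_f$ for all $g\ne f$, and so it is $\R^E$.

Suppose that $|C|\ge2$. For $f\in C$, the vector $y\circ\mathbf e_f$ is supported in $C$. By minimality it equals $\gamma_fy$ for some $\gamma_f$. Comparing coordinates gives $\beta_{ef}=\gamma_f$ for $e\in C\setminus\{f\}$, and $\beta_{ff}y_f+(\beta y)_f=\gamma_fy_f$. With $Z=\sum_{e\in C}\gamma_ey_e$, the last equation reads $2(\gamma_f-\beta_{ff})y_f=Z$. Thus $Z\neq0$ by (i). Substituting for $y_f$ in the definition of $Z$ gives $\sum_{f\in C}\gamma_f/(\gamma_f-\beta_{ff})=2$, contrary to (ii).
\end{proof}

\begin{lemma}\label{lem:hyper}
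If the hyperplane $\{z:m\cdot z=0\}$ is a subalgebra, then for all $e\ne f$ with $m_em_f\ne0$,
\[
 m_e(\beta_{ef}-\beta_{ff})+m_f(\beta_{fe}-\beta_{ee})=0 .
\]
\end{lemma}
\begin{proof}
The vector $z=m_f\mathbf e_e-m_e\mathbf e_f$ lies in the hyperplane. Hence $0=m\cdot(z\circ z)=2m_em_f\bigl((\beta z)_e-(\beta z)_f\bigr)$, which is the claim.
\end{proof}

We now check that regularity is the typical case.

\begin{lemma}\label{lem:generic}
(a) A positive matrix is non-resonant if $\beta_{ef}<\beta_{ff}$ for all $e\ne f$, or if $\beta_{ef}>\beta_{ff}$ for all $e\neq f$.

(b) Fix a species tree, possibly with ghosts, and the order of its vertices and breakpoints. Let the rates be constant on each epoch. Then the model is regular for Lebesgue-almost all epoch lengths, rates and sampling probabilities.
\end{lemma}
\begin{proof}
(a) The terms of the sum in (ii) are all negative in the first case and all larger than $1$ in the second.

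(b) The resonant matrices lie in finitely many hypersurfaces. We show the same for the non-rigid ones. We may assume that all principal submatrices of $\beta$ are invertible. For $\emptyset\ne C\subseteq E$, let $r^C$ be the vector supported in $C$ with $(\beta r^C)_e=1$ for $e\in C$. If $z$ has support $C$ and spans a subalgebra, then $\beta z$ is constant on $C$, so $z$ is a multiple of $r^C$.

Consider a subalgebra of dimension at least $2$ that is not a coordinate subspace. It is spanned by its vectors of minimal support, so one of them, $y$, is not a multiple of a unit vector. Intersect the subalgebra successively with the coordinate hyperplanes that contain $y$. The process ends at $\R y$, and so it passes through a subalgebra $N\ni y$ of dimension $2$. By the choice of $y$, this is not a coordinate plane. Hence its support $F$ has at least three elements. For $e\in F$, let $z^e$ span the subalgebra $\{z\in N:z_e=0\}$.

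\emph{Case 1: the support $C$ of some $z^e$ misses an element $f\in F\setminus\{e\}$.} Then $z_e=cz_f$ on $N$ for some $c\ne0$. Applying this to $z\circ z$ gives $(\beta z)_e=(\beta z)_f$ whenever $z_f\ne0$, and hence on all of $N$. In particular $(\beta r^C)_e=(\beta r^C)_f$, where $e,f\notin C$.

\emph{Case 2: each $z^e$ has support $F\setminus\{e\}$, and $|F|\ge4$.} For distinct $e,f,g,h\in F$, the form $(\beta z)_e-(\beta z)_f$ vanishes at $z^g$ and $z^h$, which span $N$. Evaluating it at $z^e$ gives $(\beta r^{F\setminus\{e\}})_e=1$.

\emph{Case 3: each $z^e$ has support $F\setminus\{e\}$, and $F=\{e,f,g\}$.} Then $N$ is a plane in $\R^F$ whose normal has no zero entry. Put $d_{ef}=\beta_{ef}-\beta_{ff}$. Multiplying the three relations of Lemma~\ref{lem:hyper} gives $d_{ef}d_{fg}d_{ge}+d_{fe}d_{gf}d_{eg}=0$.

In each case $\beta$ satisfies one of finitely many non-trivial rational equations. In the first two cases, non-triviality holds because $r^C$ does not depend on the rows outside $C$.

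Finally, the minors of $(v_e(H-)(a))$ are analytic functions of the parameters. Fix positive loss rates and let the transfer rates tend to $0$. The two rows then converge to non-zero vectors with disjoint supports. So some minor is not identically zero, and it vanishes only on a null set.
\end{proof}

In particular, consider a model without ghosts that has one duplication rate and one transfer rate per epoch. It is regular exactly if these two rates differ in every epoch below the root.

\section{Long Paths in Gene Trees}

This section applies to all models, regular or not. Put
\[
 A_t[\tau]:=A\bigl(v(t)(\tau)\bigr),\qquad A_t:=\sum_{\tau\in\T}A_t[\tau]=A\bigl(p(t)\bigr).
\]
The spectral radius $\kappa(t)$ of $A_t$ is positive and continuous on each epoch. The time change with $\theta'=\kappa$ preserves regularity and achieves $\kappa\equiv1$. We call such a model \emph{standard}, and assume in this section that $\M$ is standard.

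Except possibly at the younger end of an epoch, $A_t$ has positive entries. It then has a positive row vector $\ell(t)$ and a positive column vector $r(t)$ with
\[
 \ell A_t=\ell,\qquad A_tr=r,\qquad |r|=1,\qquad \ell r=1 .
\]

Start with one gene in lineage $e$ at age $t$, and let $x$ be a sampled descendant. The path from $x$ to the root of the gene tree has $m\ge0$ inner vertices, each of which carries a \emph{side tree} in $\T$. For a parameter $R\ge1$, we give the pair (history, $x$) the weight $R^m$. Let $y_e(t)$ be the total weight, that is, the expectation of $\sum_xR^m$.

We compute $y$ by following the ancestral line of $x$, as in the usual many-to-one formula. Given the line and the births on it, the side branches evolve independently. Consider a birth at age $s$ at which the line passes from lineage $e$ to lineage $f$, possibly with $f=e$. If its side tree is $\tau$, it contributes the intensity $RA_s[\tau]_{ef}$. The births whose side branch leaves no sampled gene, together with the probability of no further event on the line, contribute the propagator of $L$. Hence
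\begin{equation}\label{eq:y}
 y'=(L+RA_t)y
\end{equation}
within an epoch. The boundary values are $y_a(0)=\rho_a$, zero at ghosts, and $y_g=(q_f+Rp_f)y_e+(q_e+Rp_e)y_f$ at speciations.

The weight of a line is a product of such factors. After normalization the line is therefore a Markov jump process, in either direction of time. Towards the present, it jumps from $e$ to $f$ at the rates
\begin{equation}\label{eq:down}
 RA_s[\tau]_{ef}\,\frac{y_f(s)}{y_e(s)}\quad\text{with side tree }\tau,\qquad
 L_{ef}(s)\,\frac{y_f(s)}{y_e(s)}\quad\text{without a side tree }(f\ne e).
\end{equation}
For the other direction, let $\alpha_f(s)$ be the total weight of the partial lines from the starting gene to lineage $f$ at age $s$. The row vector $\alpha$ solves $\alpha'=-\alpha(L+RA_s)$. Towards the past, the line jumps from $f$ to $e$ at the rates
\begin{equation}\label{eq:up}
 RA_s[\tau]_{ef}\,\frac{\alpha_e(s)}{\alpha_f(s)}\quad\text{with side tree }\tau,\qquad
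 L_{ef}(s)\,\frac{\alpha_e(s)}{\alpha_f(s)}\quad\text{without a side tree }(e\ne f).
\end{equation}
All limits below are taken as $R\to\infty$.

\begin{lemma}\label{lem:adiabatic}
Let $t_i<a\le b\le t_{i+1}$. For non-negative, non-zero solutions of \eqref{eq:y} on this epoch, $y(t)/|y(t)|\to r(t)$, uniformly in $t\in[a,b]$ and in the solution. If $b<t_{i+1}$, then likewise $\alpha(t)/|\alpha(t)|\to\ell(t)/|\ell(t)|$.
\end{lemma}
\begin{proof}
Fix $d>0$. Since $L$ is bounded and $A_t$ is continuous, the propagator of \eqref{eq:y} from $t-d/R$ to $t$ converges to $\exp(dA_t)$, uniformly in $t\in[a,b]$. By the Perron--Frobenius theorem and compactness, $\exp(dA_t)z/|\exp(dA_t)z|\to r(t)$ as $d\to\infty$, uniformly in $t$ and in the probability vector $z$. This proves the first claim. For the second, use the interval $[t,t+d/R]$.
\end{proof}

\begin{lemma}\label{lem:growth}
We have $R^{-1}\log|y(t)|\to t$, uniformly in $t$. If the weight $R$ is replaced by $cR$ at all ages below $s$, where $c>0$ is fixed, then $R^{-1}\log|y(t)|\to cs+t-s$ for $t\ge s$.
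\end{lemma}
\begin{proof}
Inside an epoch, $R^{-1}(\log|y|)'=\one^\top(R^{-1}L+A_t)y/|y|$ is bounded. By Lemma~\ref{lem:adiabatic} it tends to $\one^\top A_tr=1$. At a breakpoint, $|y|$ is multiplied by a factor in $[1,R]$. The first claim follows by dominated convergence. For the second, make $s$ a breakpoint and argue in the same way.
\end{proof}

Let $y^{\tau_1\dots\tau_n}(t)$ be the contribution to $y(t)$ of those $x$ whose $n$ side trees closest to the root are $\tau_1,\dots,\tau_n$, starting at the root.

\begin{lemma}\label{lem:top}
If $t$ is an interior point or the older end of an epoch, then
\[
 y^{\tau_1\dots\tau_n}(t)/|y(t)|\ \longrightarrow\ A_t[\tau_1]\cdots A_t[\tau_n]\,r(t).
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:adiabatic} to \eqref{eq:down}. Near $t$, jumps with a side tree have total rate $R(1+o(1))$, and the other jumps have bounded rate. So the first $n$ side trees appear within time $O(1/R)$ in probability. In the limit, each step leads from $e$ to $f$ with side tree $\tau$ with probability $A_t[\tau]_{ef}r_f/r_e$. Hence $y_e^{\tau_1\dots\tau_n}/y_e\to(A_t[\tau_1]\cdots A_t[\tau_n]r)_e/r_e$, while $y_e/|y|\to r_e$.
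\end{proof}

We now turn to a quantity that can be observed. Let $x,x'$ be distinct leaves of $U$, and let $m$ be the number of inner vertices on the path between them. Denote the side trees of this path, in order from $x$ to $x'$, by $\sigma_1,\dots,\sigma_m\in\T$. Give $(U,x,x')$ the weight $P_\M(U)R^m$, and let $\mathbb P_R$ be the normalized measure. We will see that the total weight is finite. Note that $\mathbb P_R$ \emph{depends only on} $P_\M$. The following lemma is the key step.

\begin{lemma}\label{lem:key}
Let $t\in(0,\bar H)$ not be a breakpoint, and put $j=\lfloor Rt\rfloor$. For all $\tau_1,\dots,\tau_n\in\T$,
\[
 \mathbb P_R\bigl(m\geq j+n,\ \sigma_{j+1}=\tau_1,\dots,\sigma_{j+n}=\tau_n\bigr)\ \longrightarrow\ \ell(t)\,A_t[\tau_n]\cdots A_t[\tau_1]\,r(t).
\]
\end{lemma}
\begin{proof}
We lift $\mathbb P_R$ to triples (history, $x$, $x'$). Choose $\max(t,H)<H_0<H_1<H_2<\bar H$.

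\emph{Step 1: with probability tending to $1$, the vertex $\lca(x,x')$ is older than $H_0$.} This vertex is a birth, or the splitting of a gene at a speciation. The expected number of such events in a family is finite. Given the event, the two copies evolve independently of each other and of the rest of the family. The vertex itself contributes a factor $1$ or $R$ to the weight, depending on whether it is the root of $T$. The triples in which it has age at most $s$ therefore have total weight
\[
 O\Bigl(R\,\sup_{u\le s}|y(u)|^2\Bigr).
\]
With $s=\bar H$ this shows that the total weight is finite. With $s=H_0$ the bound is $\exp(2RH_0+o(R))$ by Lemma~\ref{lem:growth}. On the other hand, with positive probability the family has a duplication at an age in $(H_1,H_2)$. Such duplications contribute weight at least $\exp(2RH_1+o(R))$. This proves the claim.

Condition on the event of Step 1. The ancestor of $x$ at age $H_0$ lies in the stem and is not an ancestor of $x'$. The weight factorizes at this gene. Its history and $x$ thus follow the normalized weight introduced before \eqref{eq:y}, started at age $H_0$. The side trees of that line, read from $x$ towards the past, form an initial segment of $\sigma_1,\sigma_2,\dots$. We work with this line from now on.

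\emph{Step 2: position is a clock.} For $s<H_0$, let $\nu(s)$ be the number of side trees attached at ages below $s$. By Lemma~\ref{lem:growth}, for every $c>0$,
\[
 \mathbb E\,c^{\nu(s)}=\exp\bigl(R(c-1)s+o(R)\bigr).
\]
Markov's inequality, with $c$ slightly above or below $1$, gives $\nu(s)/R\to s$ in probability. Thus, for each fixed integer $d$, the side tree with index $j+d$ exists with probability tending to $1$, and its age converges to $t$ in probability.

\emph{Step 3: the local limit.} Fix $d\ge1$, and read the line towards the past. The age of side tree $j-d$ is a stopping time that converges to $t$. By \eqref{eq:up} and Lemma~\ref{lem:adiabatic}, jumps with a side tree have total rate $R(1+o(1))$ near $t$, and the other jumps have bounded rate. So, up to an error $o(1)$, the next $d+n$ side trees are generated by the chain that moves from $f$ to $e$ and emits $\tau$ with probability
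\[
 \ell_e(t)\,A_t[\tau]_{ef}/\ell_f(t).
\]
Summed over $\tau$, this is a positive transition matrix with stationary distribution $(\ell_er_e)_e$. After $d$ steps the state is therefore stationary, up to an error that tends to $0$ as $d\to\infty$, whatever the initial state. The stationary chain emits $\tau_1,\dots,\tau_n$ with probability $\ell A_t[\tau_n]\cdots A_t[\tau_1]r$. Let first $R\to\infty$ and then $d\to\infty$.
\end{proof}

\section{Identifiability of the Species Tree and the Rates}

We first show that no lineage can be imitated by a combination of the others.

\begin{lemma}\label{lem:indep}
Let $\M$ be regular, and let $t$ be an interior point or the older end of an epoch below the root. Then the series $v_e(t)$, together with the products $v_e(t)v_f(t)$ over all unordered pairs (including $e=f$), are linearly independent.
\end{lemma}
\begin{proof}
\emph{Models without ghosts.} Call $(v_e)_{e\in E}$ \emph{free} if $\Phi(v)\ne0$ for every non-zero series $\Phi$ of trees with leaves labeled by $E$. Here $\Phi(v)$ is obtained by substituting $v_e$ for each leaf $e$. Freeness implies the claim, and it holds at age $0$.

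Within an epoch we have $v(t)=\Psi_t(v(t_i+))$, where $\Psi_t$ is the solution of \eqref{eq:ode} whose initial values are the one-leaf trees $e\in E$. The linear part of $\Psi_t$ is the propagator of $L$, which is invertible. The part of lowest degree in $\Phi(\Psi_t)$ is thus an invertible linear substitution of the part of lowest degree in $\Phi$. So $\Phi(\Psi_t)\ne0$, and freeness is preserved.

At a speciation we substitute $q_fe+q_ef+ef$ for $g$. This maps non-zero series to non-zero series. If $q_f\ne0$, this is seen by putting $f=0$, and similarly if $q_e\ne0$. If $q_e=q_f=0$, the substitution is injective on trees. Hence freeness is preserved again.

\emph{Models with ghosts.} We may assume that $\M$ is standard. Define subspaces of $\R^E$ by
\[
 V=\spn\{v(t)(\tau):\tau\in\T\},\qquad
 N=\spn\{A_t[\tau_1]\cdots A_t[\tau_n]r(t):n\ge0,\ \tau_1,\dots,\tau_n\in\T\}.
\]
By \eqref{eq:ode} and \eqref{eq:bd}, the one-leaf coefficients evolve linearly. The rank of $(v_e(t)(a))_{e,a}$ is therefore non-increasing in $t$. By Definition~\ref{def:reg}, $\dim V\ge2$.

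Each $y^{\tau_1\dots\tau_n}(t)$ is a convergent combination of the vectors $v(t)(\tau)$. So Lemma~\ref{lem:top} gives $N\subseteq V$. Clearly $V\circ N\subseteq N$. Hence $N$ is a subalgebra that contains the positive vector $r=r(t)$.

Suppose that $N=\R r$. Then $\beta r=c\one$ for some $c>0$, and
\[
 \diag(r)^{-1}A(r)\diag(r)=c(I+K),\qquad K=c^{-1}\beta\diag(r).
\]
The matrix $K$ is stochastic and positive, so $-1$ is not among its eigenvalues. Thus $A(r)$ is invertible. But $A(r)V\subseteq\R r$, which contradicts $\dim V\ge2$. Therefore $\dim N\ge2$, and rigidity gives $N=V=\R^E$.

Now suppose that $\sum_ec_ev_e+\sum_{e,f}Q_{ef}v_ev_f=0$, with $Q$ symmetric. Apply the linear functional that sums $R^m$ over the leaves whose side trees closest to the root are $\tau_0,\dots,\tau_n$. This gives
\[
 c\cdot y^{\tau_0\dots\tau_n}+2R\;v(\tau_0)^\top Q\,y^{\tau_1\dots\tau_n}=0 .
\]
Divide by $R|y|$ and let $R\to\infty$. By Lemma~\ref{lem:top}, $v(\tau_0)^\top QA_t[\tau_1]\cdots A_t[\tau_n]r=0$. Since $V=N=\R^E$, we get $Q=0$, and then $c=0$.
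\end{proof}

From now on we compare two standard models $\M$ and $\Mt$ with common breakpoints. A tilde marks quantities that belong to $\Mt$.

\begin{lemma}\label{lem:W}
Let $\M$ be regular and $P_\M=P_{\Mt}$. Then $W(t)\subseteq\widetilde W(t)$ at every age $t$ that is an interior point of an epoch in both models.
\end{lemma}
\begin{proof}
For arbitrary trees $\tau_1,\dots,\tau_n$ and $0\le i\le n$, consider the series
\[
 \tau\ \longmapsto\ \ell A_t[\tau_n]\cdots A_t[\tau_{i+1}]\;A_t[\tau]\;A_t[\tau_i]\cdots A_t[\tau_1]r .
\]
By Lemma~\ref{lem:key}, it is the same for both models. Since $\tilde A_t[\tau]$ is linear in $\tilde v(t)(\tau)$, it lies in $\widetilde W(t)$. It remains to show that these series span $W(t)$.

The vectors $v(t)(\tau)$ span $\R^E$. This follows from Lemma~\ref{lem:indep}, and is trivial in the stem. So the vectors $A_t[\tau_i]\cdots A_t[\tau_1]r$ span a non-zero ideal, and the common kernel of the row vectors $\ell A_t[\tau_n]\cdots A_t[\tau_{i+1}]$ is a proper ideal. By Lemma~\ref{lem:simple}, both families span the whole space. The span of our series therefore contains $\tau\mapsto\xi\cdot(v(t)(\tau)\circ\zeta)$ for all $\xi,\zeta\in\R^E$. No $z\ne0$ satisfies $z\circ\R^E=0$, because such vectors form a proper ideal. Hence the forms $z\mapsto\xi\cdot(z\circ\zeta)$ span all linear forms, and we obtain every $v_e(t)$.
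\end{proof}

It remains to recognize the individual lineages inside $W(t)$. For this we use the special form of the quadratic term in \eqref{eq:ode}.

\begin{lemma}\label{lem:gauge}
Let $\M$ be regular. Suppose that in the interior of an epoch below the root both models have $k$ lineages and $W(t)=\widetilde W(t)$. Write $\tilde v(t)=G(t)v(t)$.
\begin{enumerate}
\item[(a)] The matrix $G(t)$ is invertible and continuously differentiable. The kernel of each of its rows is a subalgebra for $\beta(t)$.
\item[(b)] If $G(t)$ is diagonal throughout, then $G=I$, $\tilde\beta=\beta$ and $\tilde\mu=\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:indep}, $G$ is well defined and invertible. Locally it can be computed from the coefficients of $k$ fixed trees, so it is continuously differentiable. Differentiate $\tilde v=Gv$ using \eqref{eq:ode}. By Lemma~\ref{lem:indep}, the linear and the quadratic terms agree separately:
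\begin{equation}\label{eq:gauge}
 G'+GL=\tilde LG,\qquad
 \sum_fG_{ef}\,z_f(\beta z)_f=(Gz)_e\,(\tilde\beta Gz)_e\quad\text{for all }z\in\R^k .
\end{equation}
The second identity shows that $(Gz)_e=0$ implies $(G(z\circ z))_e=0$. Polarization proves (a).

Let $G=\diag(d)$. Taking total masses gives $d_ep_e=\tilde p_e$. The second identity in \eqref{eq:gauge} gives $\beta_{ef}=\tilde\beta_{ef}d_f$. Since $k\ge2$, there is an $f\ne e$, and the $(e,f)$-entry of the first identity reads
\[
 d_eq_e\beta_{ef}=\tilde q_e\tilde\beta_{ef}d_f=\tilde q_e\beta_{ef}.
\]
Thus $d_eq_e=\tilde q_e$, and so $d_e=d_e(p_e+q_e)=\tilde p_e+\tilde q_e=1$. Hence $\tilde\beta=\beta$ and $\tilde p=p$, and \eqref{eq:p} gives $\tilde\mu=\mu$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\M$ and $\Mt$ be models with $P_\M=P_{\Mt}$. Assume that both are regular, or that $\M$ is regular and neither model has ghosts. Then $\M$ and $\Mt$ are equivalent.
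\end{theorem}
\begin{proof}
Make both models standard and give them common breakpoints. We show by induction on $i$ that they agree at all ages below $t_i$, as long as $t_i\le\min(H,\tilde H)$. For $i=0$ there is nothing to prove.

Assume the claim for $i$. If $i\ge1$, then $v(t_i-)=\tilde v(t_i-)$. By Lemma~\ref{lem:indep}, these series and their pairwise products are linearly independent. In terms of them, each $v_g(t_i+)$ and each $\tilde v_g(t_i+)$ has one of the forms
\begin{equation}\label{eq:forms}
 0,\qquad v_h,\qquad q_fv_e+q_ev_f+v_ev_f .
\end{equation}
These correspond to a ghost, a continuing lineage and a speciation. By independence, the series determines which case occurs, and also $h$ or $\{e,f\}$.

\textbf{Case 1.} Neither model has a ghost of age $t_i$. Then each of the families $v(t_i+)$ and $\tilde v(t_i+)$ is linearly independent. Lemma~\ref{lem:W} gives $W(t)\subseteq\widetilde W(t)$ on $(t_i,t_{i+1})$. Linear dependence is expressed by the vanishing of minors and passes to the limit. Therefore $W(t_i+)\subseteq\widetilde W(t_i+)$.

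Let $i\ge1$. If $e$ and $f$ merge in $\M$ at $t_i$, then the term $v_ev_f$ occurs in $\widetilde W(t_i+)$, so they merge in $\Mt$. If $h$ continues in $\M$, then $v_h\in\widetilde W(t_i+)$, so $h$ continues in $\Mt$. The models thus have the same speciations at $t_i$. If $t_i$ is the age of either root, then it is the age of both, and the proof is complete.

Otherwise, and also for $i=0$, the lineages of the next epoch correspond. Each $\tilde v_e(t_i+)$ is a positive multiple of $v_e(t_i+)$. Comparing dimensions gives $W(t)=\widetilde W(t)$ on the epoch. The matrix $G$ of Lemma~\ref{lem:gauge} extends continuously to $t_i$, where it is diagonal and invertible. By Lemmas~\ref{lem:gauge}(a) and~\ref{lem:hyper}, if $e\ne f$ and $G_{ee}G_{ef}\ne0$, then
\[
 \Bigl|\frac{G_{ef}}{G_{ee}}\Bigr|=\Bigl|\frac{\beta_{ef}-\beta_{ff}}{\beta_{fe}-\beta_{ee}}\Bigr| .
\]
By non-resonance, the right side is bounded away from $0$ on the closed epoch. The set of $t\in[t_i,t_{i+1})$ at which $G(t)$ is diagonal is therefore open. It is also closed and contains $t_i$, so it is the whole interval. By Lemma~\ref{lem:gauge}(b), the rates agree on the epoch and $v=\tilde v$. For $i=0$, this also gives $\rho=\tilde\rho$.

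\textbf{Case 2.} One of the models has a ghost of age $t_i$. Then both are regular, and we may assume that the ghost belongs to $\M$. Below the root there are always two lineages that lead to sampled species. The epoch $[t_i,t_{i+1}]$ thus has $k\ge3$ lineages in $\M$. Applying Lemma~\ref{lem:W} in both directions gives $W(t)=\widetilde W(t)$. By Lemma~\ref{lem:indep}, $\Mt$ has $k$ lineages as well.

The kernel of a row of $G(t)$ is a subalgebra of dimension $k-1\ge2$. By rigidity it is a coordinate hyperplane. So the invertible matrix $G(t)$ has exactly one non-zero entry in each row and column. By continuity, the positions of these entries do not depend on $t$. After renaming the lineages of $\Mt$, Lemma~\ref{lem:gauge}(b) shows that the rates agree and that $v=\tilde v$ on the epoch.

In particular $v(t_i+)=\tilde v(t_i+)$. For $i\ge1$, it follows from \eqref{eq:forms} that corresponding lineages continue, end in a ghost, or speciate in the same way at $t_i$. For $i=0$, it follows from \eqref{eq:bd} that corresponding lineages end either both in ghosts, or in the same species with the same sampling probability. This completes the induction.
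\end{proof}

The limit in Lemma~\ref{lem:key} involves only trees whose size tends to infinity. Theorem~\ref{thm:main} therefore remains true if all families below some fixed size are discarded. The time change can be removed by a mild assumption on the rates.

\begin{corollary}
In Theorem~\ref{thm:main}, suppose that in both models the duplication rate is constant along each lineage, and that no two speciations have the same age. Then the ages of all speciations and extinctions agree up to one common factor.
\end{corollary}
\begin{proof}
The time change satisfies $\theta'=\beta_{ee}/\tilde\beta_{ee}$ along each lineage $e$ below the root. Some lineage continues through each breakpoint in $(0,H)$. Hence $\theta'$ is constant.
\end{proof}

Condition (i) says that a lineage receives copies of its own genes and copies of foreign genes at different rates. If it fails, even the shape of the species tree can be lost.

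\begin{theorem}\label{thm:counter}
There are two models without ghosts on $\Sigma=\{1,2,3\}$ whose species trees have different topologies, but whose rooted gene trees have the same law.
\end{theorem}
\begin{proof}
We first describe a family of rates for the period $[0,t^*]$ with three lineages. Let $\pi(t)$ be a continuous positive probability vector. Let $o_e(t)\ge0$ be continuous and piecewise $C^1$, with $o_e'\ge-o_e$. Put
\[
 p_e=\frac1{1+o_e},\qquad \rho_e=p_e(0),\qquad \beta_{ef}=\frac{\pi_f}{p_f},\qquad \mu_e=o_e+\frac{o_e'}{1+o_e}\ge0 .
\]
Then \eqref{eq:p} holds. For $w_e=v_e/p_e$ and $\bar w=\sum_f\pi_fw_f$, equation \eqref{eq:ode} becomes
\[
 w_e'=w_e\bar w-w_e+o_e(\bar w-w_e).
\]
Let $B$ solve $B'=\diag(o)(\one\pi^\top-I)B$ with $B(0)=I$, and put $c^\top=\pi^\top B$. Then $B$ is stochastic and invertible. Direct substitution shows that $w=Bz$, where the series $z_a$ solve
\[
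 z_a'=z_a\cdot\sum_bc_bz_b-z_a,\qquad z_a(0)=a .
\]
Thus $z$ depends only on the function $c$.

Let $\Pi$ be a cyclic permutation matrix. It suffices to find two choices with
\begin{equation}\label{eq:goal}
 \tilde c=c\text{ on }[0,t^*],\qquad \tilde B(t^*)=\Pi B(t^*),\qquad \tilde o(t^*)=\Pi o(t^*).
\end{equation}
Indeed, then $\tilde v(t^*)=\Pi v(t^*)$. We let lineages $1$ and $2$ merge at $t^*$ in $\M$, and let the two lineages with the same series merge in $\Mt$. We give both models the same older part, with the origin in the stem. The gene tree laws agree, and the two species trees have different cherries.

The matrix $\Pi$ acts on the plane $\one^\perp$ as a rotation. Every plane rotation is a product of positive definite matrices (cf.\ \cite{Ballantine}). To see this, note that these products form a group. The group contains the rotation factor in the polar decomposition of $PQ$, for any positive definite $P,Q$. This factor varies continuously, and it is non-trivial when $P$ and $Q$ do not commute. So the group contains an interval of rotations, and hence all of them.

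Thus $\Pi=e^{S_n}\cdots e^{S_1}$ with symmetric matrices $S_i$ that satisfy $S_i\one=0$. Let $J=\one\one^\top/3$. Let $\varphi$ be a smooth function with compact support in $(0,1)$ and integral $1$. Define
\[
 K(u)=\varphi(u-i+1)S_i-C(I-J)\qquad\text{for }u\in[i-1,i],\ 1\le i\le n .
\]
For large $C$, the off-diagonal entries of $K(u)$ are positive. As $K(u)$ is a symmetric $3\times3$ matrix, they can be written as $k_e(u)k_f(u)$ with a smooth positive vector $k(u)$. With $\hat\pi=k/|k|$ and $\hat o=|k|k$, we have $K=\diag(\hat o)(\one\hat\pi^\top-I)$.

On $[0,n/\varepsilon]$ put $\tilde\pi(t)=\hat\pi(\varepsilon t)$ and $\tilde o(t)=\varepsilon\hat o(\varepsilon t)$. For small $\varepsilon>0$ we have $\tilde o_e'\ge-\tilde o_e$. At age $n/\varepsilon$, the vector $\tilde\pi$ is uniform, $\tilde o=\varepsilon C\one$, and $\tilde B=J+e^{-Cn}(\Pi-J)$. In the other model put $o=0$ and $\pi=\tilde c$ on this interval. Then $B=I$ and $c=\tilde c$.

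On a final interval $[n/\varepsilon,t^*]$, let $\pi$ and $\tilde\pi$ be uniform, $o=\gamma(t)\one$ and $\tilde o=\tilde\gamma(t)\one$. Choose smooth non-decreasing functions $\gamma$ and $\tilde\gamma$ that start at $0$ and $\varepsilon C$, end at the same value, and satisfy $\int(\gamma-\tilde\gamma)=Cn$. Then $c$ and $\tilde c$ remain uniform, and
\[
 \tilde B(t^*)=J+e^{-Cn-\int\tilde\gamma}(\Pi-J)=\Pi\bigl(J+e^{-\int\gamma}(I-J)\bigr)=\Pi B(t^*).
\]
This establishes \eqref{eq:goal}.
\end{proof}

\section{Statistical Considerations}

We return to xenology. In general $U$ does not determine $\X$, because a transfer need not alter the topology. What one can hope to learn from a genome is the conditional law of $\X$ given $U$. Here the leaves of $U$ are numbered uniformly at random, so that $\X$ is a relation on a fixed set. We write $J_\M$ for the law of the rooted edge-labeled tree $(T,\lambda)$, conditioned on at least one gene being sampled.

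\begin{theorem}\label{thm:xeno}
Under the hypotheses of Theorem~\ref{thm:main}, suppose that in both models the origin is almost surely older than the root. Then $J_\M=J_{\Mt}$. In particular, $P_\M$ determines the conditional law, given $U$, of the root of the gene tree, of its transfer edges, and of the Fitch relation.
\end{theorem}
\begin{proof}
Let $Z$ be the number of genes that reach the root of $S$ from the stem and have sampled descendants. Given $Z$, their histories are independent. Each has the law of one such gene conditioned on having a sampled descendant. By Theorem~\ref{thm:main}, this law is the same in both models, up to a time change.

The stem contains no transfers. The genes in the stem that have sampled descendants form a pure birth process, in which each gene splits at rate $\beta(t)p(t)$ \cite{Nee}. Given $Z$, the tree that joins them is therefore obtained by splitting a uniformly chosen leaf $Z-1$ times, whatever the rates and the age of the origin. Consequently
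\[
 J_\M=\sum_{n\ge1}\pi_nJ_n,\qquad J_{\Mt}=\sum_{n\ge1}\tilde\pi_nJ_n
\]
with the same laws $J_n$, where $\pi_n$ and $\tilde\pi_n$ are the conditional probabilities of $Z=n$.

Let $d\ge1$ be the least possible number of leaves under $J_1$. The least possible number under $J_n$ is then $nd$. Both models give the same law for the number of leaves. Comparing the probabilities of $d,2d,3d,\dots$ leaves in turn yields $\pi_n=\tilde\pi_n$ for all $n$.
\end{proof}

Let $\mathcal C$ be the class of regular models whose rates are constant on each epoch and whose origin is the top of the stem. There is no bound on the rates, the number of epochs or the number of ghosts.

\begin{theorem}\label{thm:est}
There is an estimator $\M_N$, depending only on $N$ independent unrooted topologies, for which the following holds almost surely when the data come from any $\M\in\mathcal C$.
\begin{enumerate}
\item For all large $N$, the species tree of $\M_N$ is that of $\M$, including its root, its ghosts and the order of its vertices.
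\item $J_{\M_N}\to J_\M$ in total variation.
\item Fix $U$ with $P_\M(U)>0$ and any real-valued loss function on pairs of relations on its leaves. For all large $N$, a Fitch relation that minimizes the expected loss given $U$ under $\M_N$ also minimizes it under $\M$.
\end{enumerate}
\end{theorem}
\begin{proof}
The class $\mathcal C$ is a countable union of finite-dimensional families, one for each species tree and each order of its vertices and breakpoints. In each family, the probability of any edge-labeled gene tree is continuous in the parameters. Indeed, it is given by a finite system of the form \eqref{eq:ode}--\eqref{eq:bd} in which the labels are recorded. Non-resonance and rigidity are semialgebraic conditions, and the rank condition is open. So $\mathcal C$ is the union of an increasing sequence of compact sets $\mathcal K_j$, each meeting finitely many families.

Use the distance $\max_U|P(U)-P'(U)|$ between laws, and let $\hat P_N$ be the empirical law. By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart}, applied to an enumeration of the topologies, $\hat P_N$ has distance at least $N^{-1/3}$ from $P_\M$ with probability at most $2\exp(-N^{1/3}/2)$. Almost surely this happens only finitely often.

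Take the least $j$ for which $\mathcal K_j$ contains a model whose law has distance less than $N^{-1/3}$ from $\hat P_N$. Let $\M_N$ be the first such model in a fixed dense sequence in $\mathcal K_j$. If there is no such $j$, let $\M_N$ be a fixed model.

Let $j_0$ be the least index for which $\mathcal K_{j_0}$ contains a model with law $P_\M$. By compactness, the laws arising from earlier sets have positive distance from $P_\M$. Hence $j=j_0$ for all large $N$, and every limit point of $(\M_N)$ has law $P_\M$. Theorem~\ref{thm:main} now gives the first claim. Theorem~\ref{thm:xeno} gives pointwise convergence of $J_{\M_N}$, and hence the second claim by Scheff\'e's lemma. The third follows because there are only finitely many relations on the leaves of $U$.
\end{proof}

\section{Concluding Remarks}

In a regular DTL model, no amount of transfer makes the species tree disappear from the distribution of gene trees. The same distribution determines the direction and the rate of transfer between any two contemporaneous lineages, including lineages that left no sampled descendants. For ancestral families, the comparison with the rest of the genome proposed in \cite{Geiss} thus supplies, in the limit, all the information needed for an optimal estimate of the Fitch relation. The contrast with the single-type result of \cite{LP} has a simple source. A transfer followed by a loss in the donor moves a gene to another lineage, so the extinction probabilities enter the off-diagonal entries of $L$. This is what Lemma~\ref{lem:gauge}(b) exploits.

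Our results are qualitative. The proof uses large gene families, which are rare, and it gives neither a sample size nor an efficient algorithm. It is natural to ask whether families of bounded size suffice for piecewise constant rates, and how many are needed. We have also assumed that gene trees are known without error, that all families share the same rates, and that transfers add copies. Replacing transfers, as in \cite{DR}, destroy the independence on which our argument rests.

Two questions remain open within the present model. Rigidity fails when three or more lineages all exchange genes at one common rate and share one duplication rate. Are ghosts still identifiable in that case? And does the gene tree distribution determine the law of the origin? A positive answer would extend Theorem~\ref{thm:xeno} to families that arose after the root.

\end{document}
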